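# On the vanishing of the Greenberg–Benois $\mathcal L$-invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Benois' trivial zero formula for Perrin-Riou's $p$-adic $L$-function to the case where the $\mathcal L$-invariant vanishes. Contrary to the Greenberg–Benois conjecture, this case occurs, already for the symmetric square of $X_0(14)$ at $p=5$. A trivial zero which is predicted to be simple can have any order.

**Table of contents**

Introduction
§1. The trivial zero formula
§2. Symmetric powers at supersingular primes
§3. Zeros of higher order

## Introduction

**0.1.** Let $p$ be an odd prime and $L/\mathbb Q_p$ a finite extension, which we enlarge when necessary. Let $V$ be an $L$-representation of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, unramified almost everywhere and crystalline at $p$. Put $M=\mathbf D_{\rm cris}(V)$ and $t_V=M/\mathrm{Fil}^0M$, and let $d_\pm$ be the dimensions of the eigenspaces of complex conjugation. Consider the conditions

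**C1)** $H^1_f(V)=H^1_f(V^*(1))=0$;

**C2)** $H^0(\mathbb Q,V)=H^0(\mathbb Q,V^*(1))=0$;

**C3)** $M^{\varphi=1}=0$, and $\varphi$ is semisimple at $1/p$.

They imply all five hypotheses of [Ben1, §2.1], and also $\dim t_V=d_+$.

A $\varphi$-stable subspace $D\subset M$ is *admissible* if $D\to t_V$ is bijective. Then $D=D_{-1}\oplus D^{\varphi=1/p}$, where $D_{-1}=(1-p^{-1}\varphi^{-1})D$. We set $e=\dim D^{\varphi=1/p}$. Extending Greenberg's construction [G], Benois attached to $(V,D)$ an invariant $\mathcal L(V,D)$.

Fix a stable lattice $T\subset V$ and a lattice $N\subset D$. Let $f(s)$ generate Perrin-Riou's module of $p$-adic $L$-functions [PR2], normalized as in 1.2.1. Put
$$\mathcal E(V,D)=\det(1-p^{-1}\varphi^{-1}\mid D_{-1})\det(1-\varphi\mid M/D),$$
$$\mathrm{BK}(T)=\frac{\#\text{Ш}(T)\ \mathrm{Tam}^0(T)}{\#H^0(\mathbb Q,V/T)\ \#H^0(\mathbb Q,V^*(1)/T^*(1))}.$$
Here the Tamagawa number is computed in a basis of $N$, and $\#$ denotes a generator of the Fitting ideal. Write $\sim$ for equality up to a $p$-adic unit.

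Theorem 2.2.6 of [Ben1], proved under C1–3) in [Ben2] and [Ben3], states that **if $\mathcal L(V,D)\ne0$**, then $f$ has a zero of order $e$ and
$$\lim_{s\to0}s^{-e}f(s)\sim\mathcal L(V,D)\,\mathcal E(V,D)\,\mathrm{BK}(T).\tag{1}$$
Symmetric squares had been treated earlier by Perrin-Riou [PR3].

The conjecture of [Ben1, 2.2.1] asserts that $\mathcal L(V,D)\neq0$ for every admissible $D$. The extra zero conjecture of [Ben3] likewise predicts a zero of order exactly $e$. The best known evidence for non-vanishing is the case of Tate curves [BDGP]. Dimitrov and Maksoud [DM] studied continuous families of subspaces $D$ for non-critical Artin motives.

**0.2.** We first remove the non-vanishing hypothesis from (1).

**Theorem A.** *Assume C1–3) and let $D$ be admissible. The power series $\mathcal L(V,D;s)$ of Definition 1.2.3 satisfies $\mathcal L(V,D;0)\sim\mathcal L(V,D)$, and*
$$f(s)=s^e\,\mathcal L(V,D;s)\,u(s),\qquad u(0)\sim\mathcal E(V,D)\,\mathrm{BK}(T).$$
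*In particular, $\mathrm{ord}_{s=0}f=e$ if and only if $\mathcal L(V,D)\ne0$.*

Our main result is that the hypothesis can fail.

**Theorem B.** *Let $E$ be the elliptic curve $X_0(14)$ and let $p=5$. The absolutely irreducible representation $V=\mathrm{Sym}^2V_5(E)$ satisfies C1–3). It has an admissible subspace $D$, defined over $\mathbb Q_5$, such that*
$$e=1,\qquad\mathcal L(V,D)=0,\qquad \mathrm{ord}_{s=0}f\geqslant2.$$
*Thus the conjecture of* [Ben1, 2.2.1] *is false.*

Let $\mathfrak X$ be the group of even Dirichlet characters with $\chi(p)=1$. Twisting by $\chi\in\mathfrak X$ changes nothing at $p$ or $\infty$. In 3.1.1 we define what it means for a property to hold for *generic* $\chi$. Any finite number of such properties hold simultaneously for infinitely many $\chi$.

**Theorem C.** *Let $E/\mathbb Q$ be a non-CM elliptic curve with good reduction at $p$ and $a_p(E)=0$. Let $\eta$ be an odd quadratic character with $\eta(p)=-1$. For $n\geqslant1$ put*
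$$\mathcal V_n=\mathrm{Sym}^{2n}(V_p(E))(1-n)\otimes\eta^{n+1}.$$
*For generic $\chi$, the representation $\mathcal V_n(\chi)$ satisfies C1–3). As $D$ runs through its admissible subspaces over $\overline{\mathbb Q}_p$ with $e=1$, the order of $f$ takes exactly the values $1,2,\dots,2n$. The value $2n$ occurs for exactly $\binom{2n-1}{n}$ subspaces.*

For generic twists, the truth of the non-vanishing conjecture is decided by a local criterion.

**Theorem D.** *Let $V$ be absolutely irreducible, satisfy C3), and have $\dim t_V=d_+$. Let $\mathcal P$ be the set of pairs $(D^{\varphi=1/p},\,D_{-1}+\mathrm{Fil}^0M)$, where $D$ runs through the admissible subspaces over $\overline{\mathbb Q}_p$ with $e\geqslant1$. For generic $\chi$, the twist $V(\chi)$ satisfies C1–3), and $\mathcal L(V(\chi),D)=0$ for some admissible $D$ if and only if $\mathcal P$ is infinite.*

The counterexamples use repeated Frobenius eigenvalues. They leave open Greenberg's original conjecture, in which $D$ comes from the ordinary filtration. They also do not contradict the conjectural formula for the $e$-th derivative of the analytic $p$-adic $L$-function.

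**0.3.** In §1 we express all the invariants $\mathcal L(V,D)$ through a single linear map. Theorem A then follows by rearranging the descent of [Ben3]. In §2 we combine this description with the formula of Hida [Hi] and Mok [Mo] for adjoint $\mathcal L$-invariants, and prove Theorem B by a hand computation in a quaternion algebra.

In §3 we move global cohomology into general position by twisting. Controlling Selmer groups through characters of $p$-power order is a method of Mazur and Rubin [MR]. The tame deformation, and its first order description by the primitive of a cup product, also appear in OpenAI's work on the $p$-converse theorem, as presented by Burungale and Tian [BT]. We prove the version needed here in full.

## §1. The trivial zero formula

### 1.1. The map $\lambda_V$

**1.1.1.** In this section $V$ satisfies C1–3). Let $S$ be a finite set containing $p$ and the ramified primes, and $G_S$ the corresponding Galois group. We write $H^*_S$ for its cohomology.

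Let $H\subset H^1(\mathbb Q_p,V)$ be the image of the global classes which are unramified outside $p$. The Poitou–Tate sequence [Ben1, (9)] gives
$$H^1(\mathbb Q_p,V)=H\oplus H^1_f(\mathbb Q_p,V).$$
On $M$ the monodromy is zero and $\varphi-1$ is invertible. Hence the complex $C^\bullet_{\rm st}$ of [Ben1, Proposition 1.4.4] gives
$$t_V\oplus M^{\varphi=1/p}\simeq H^1_{\rm st}(\mathbb Q_p,V),\qquad(x,z)\mapsto\mathrm{cl}(x,0,z),\tag{2}$$
with first summand $H^1_f(\mathbb Q_p,V)$. This description is functorial for crystalline $(\varphi,\Gamma)$-modules without the eigenvalue $1$.

It follows that $H\cap H^1_{\rm st}(\mathbb Q_p,V)$ is the graph of a linear map
$$\lambda_V:M^{\varphi=1/p}\to t_V.$$
No choice of $D$ enters its definition.

**Proposition 1.1.2.** *For every admissible $D$,*
$$\mathcal L(V,D)=\pm\det\bigl(D^{\varphi=1/p}\xrightarrow{\lambda_V}t_V\to t_V/D_{-1}\simeq D^{\varphi=1/p}\bigr).$$

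*Proof.* Let $F_{-1}\subset F_0\subset\mathbf D^\dagger_{\rm rig}(V)$ correspond to $D_{-1}\subset D$, and put $W=F_0/F_{-1}$. Since $1$ is not an eigenvalue of $\varphi$, the space $H^1(F_0)$ injects into $H^1(\mathbb Q_p,V)$.

As $\mathrm{Fil}^0D=0$, duality gives $\dim H^2(F_0)=e$. So $\dim H^1(F_0)=d_++e$, and in the coordinates (2) we have $H^1(F_0)=t_V\oplus D^{\varphi=1/p}$. Similarly $H^1(W)=(D/D_{-1})^2$. By [Ben1, 1.5.8–1.5.10] these are, up to sign, the canonical coordinates on $H^1_f(W)\oplus H^1_c(W)$. The image of $H\cap H^1(F_0)$ in $H^1(W)$ is therefore the graph of the operator in the statement.

In our situation [Ben1, 2.1.9] defines $\mathcal L$ through $V^*(1)$ and the annihilator $D^*$ of $D$. It is the determinant of the operator whose graph is the image of the global space $H^1(D^*,V^*(1))$ in $H^1(W^*(1))$. The two graphs are orthogonal by global reciprocity. By [Ben1, Proposition 1.5.8 i)], the two operators are thus transposes of one another up to sign (compare [BH, §2]). ∎

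### 1.2. The series $\mathcal L(V,D;s)$

**1.2.1.** Put $A=L[[s]]$. Embed the Iwasawa algebra $\Lambda=O_L[[\Gamma_1]]$ of the cyclotomic $\mathbb Z_p$-extension in $A$ by $\gamma\mapsto\chi_{\rm cyc}(\gamma)^s$. Let $V_A$ be the cyclotomic deformation, whose cohomology is Iwasawa cohomology tensored with $A$.

Fix $h\geqslant1$ with $\mathrm{Fil}^{-h}M=M$. Since $M^{\varphi=1}=0$, the large exponential map of [PR1] has no pole at $s=0$. Dividing it by $(h-1)!$ gives
$$\mathrm{Exp}:M\otimes A\to H^1(\mathbb Q_p,V_A).$$
We use two known properties, each stated up to a normalizing $p$-adic unit.

**E1)** Modulo $s$, one has $\mathrm{Exp}(a)=\exp_V\bigl((1-p^{-1}\varphi^{-1})(1-\varphi)^{-1}a\bigr)$ for $a\in M$ ([PR1]; [Ben3, §2.2]).

**E2)** If $a\in D^{\varphi=1/p}$, then $\mathrm{Exp}(a)$ is divisible by $s$. The reduction of $(1-1/p)s^{-1}\mathrm{Exp}(a)$ lies in $H^1(F_0)$, and its image in $H^1(W)$ is $(0,a)$ ([Ben3, §3.2]).

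Following [Ben3, 0.3], form the Selmer complex with unramified conditions outside $p$ and with the condition $(N\otimes\Lambda)[-1]$, mapped by $\mathrm{Exp}$, at $p$. If its cohomology is torsion, its inverse determinant over $\Lambda$ becomes a fractional ideal, and $f$ is a generator. Otherwise we put $f=0$.

**1.2.2.** Let $C_{\rm str}$ be the Selmer complex of $T$ over $\Lambda$ with the same conditions outside $p$ and the zero condition at $p$. Its specialization at $s=0$ fits into a triangle
$$C_{\rm str}\otimes^{\mathbf L}L\to\mathbf R\Gamma_f(\mathbb Q,V)\to t_V[-1].$$
The middle term is acyclic by C1–2). Hence $C_{\rm str}\otimes A\simeq Q[-2]$, where $Q$ is a free $A$-module with $Q/sQ=t_V$.

The connecting map $\partial:H^1(\mathbb Q_p,V_A)\to Q$ reduces modulo $s$ to the projection onto $t_V$ along $H$. Put $\mathbf R=\partial\circ\mathrm{Exp}$.

By E1), the module $Q_D=Q/\mathbf R(D_{-1}\otimes A)$ is free of rank $e$, with $Q_D/sQ_D=t_V/D_{-1}\simeq D^{\varphi=1/p}$. Lift this to an isomorphism $Q_D\simeq D^{\varphi=1/p}\otimes A$.

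**Definition 1.2.3.** We set
$$\mathcal L(V,D;s)=\det\bigl((1-1/p)s^{-1}\mathbf R:\ D^{\varphi=1/p}\otimes A\to Q_D\bigr).$$
Another lift multiplies this series by an element of $1+sA$. Its order and leading coefficient are therefore well defined.

**1.2.4. Proof of Theorem A.** The projection along $H$ sends $(x,z)$ to $x-\lambda_V(z)$. So E2) and Proposition 1.1.2 give $\mathcal L(V,D;0)\sim\mathcal L(V,D)$.

Over $A$, the Selmer complex of 1.2.1 is $[\mathbf R:D\otimes A\to Q]$, placed in degrees $1$ and $2$. Let $\omega_N$ generate $\det N$, and let $\omega\in\det Q$ generate $\det_\Lambda C_{\rm str}$. Then we may take
$$f\cdot\omega=(\det\mathbf R)(\omega_N).$$
This also holds when $f=0$.

Determinants commute with base change, so $\omega(0)$ generates the determinant of the strict Selmer complex of $T$ over $\mathbb Q$. The computation of the Euler–Poincaré line by Fontaine and Perrin-Riou ([FP, Chapitre II]; see [Ben3, §4.1]) says that
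$$\omega_N\sim\det(1-\varphi\mid M)\,\mathrm{BK}(T)\,\omega(0)\quad\text{in }\det t_V.$$
The first factor is the discrepancy between $\exp_V$ and the trivialization of $\det H^1_f(\mathbb Q_p,V)$ used to define $\mathrm{Tam}^0$.

On the other hand, E1) and Definition 1.2.3 show that the determinant of $\mathbf R$ on $D$ is $s^e\mathcal L(V,D;s)$ times a series whose constant term is, up to a unit,
$$(1-1/p)^{-e}\det\left(\frac{1-p^{-1}\varphi^{-1}}{1-\varphi}\,\Big|\,D_{-1}\right).$$
The product of this number and $\det(1-\varphi\mid M)$ is $\mathcal E(V,D)$. ∎

## §2. Symmetric powers at supersingular primes

### 2.1. Admissible subspaces

Let $E$, $p$ and $V=\mathcal V_n$ be as in Theorem C. By Serre's open image theorem, $V$ is absolutely irreducible. Put $M_\pm=M^{\varphi=\pm1/p}$.

**Lemma 2.1.1.** *One has $M=M_+\oplus M_-$, with $\dim M_+=n$ and $\dim M_-=d_+=n+1$. The map $M_-\to t_V$ is bijective and $M_+\to t_V$ is injective. Moreover $H^2(\mathbb Q_p,V)=0$.*

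*Proof.* On $\mathbf D_{\rm cris}(V_p(E))$ one has $\varphi^2=-1/p$. By weak admissibility, $\mathrm{Fil}^0$ is spanned by a sum $a+b$ of two eigenvectors with opposite eigenvalues. Using $x=b/a$, identify $M$ with the polynomials of degree at most $2n$.

Then $M_+$ consists of the odd polynomials, $M_-$ of the even ones, and $\mathrm{Fil}^0M$ of the multiples of $(1+x)^{n+1}$. An even or odd multiple of $(1+x)^{n+1}$ is divisible by $(1-x^2)^{n+1}$, hence is zero. This proves the assertions about $M_\pm$. The twist $\chi_{\rm cyc}^{1-n}\eta^{n+1}$ is even, so $d_+=n+1$. Finally, $H^2(\mathbb Q_p,V)$ is dual to the space of linear forms on $M$ which kill $M_-+\mathrm{Fil}^0M=M$. ∎

**2.1.2.** Identify $t_V$ with $M_-$, and write $\bar v\in M_-$ for the image of $v\in M_+$. The admissible subspaces with $e=1$ are
$$D_{v,w}=\langle v\rangle\oplus\ker w,\qquad v\in M_+,\quad w\in M_-^*,\quad w(\bar v)\ne0.$$
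When C1) holds, Proposition 1.1.2 reads
$$\mathcal L(V,D_{v,w})=\pm\,w(\lambda_Vv)/w(\bar v).\tag{3}$$

Now take $n=1$, so that $V=\mathrm{Sym}^2V_p(E)$ and $V^*(1)=\mathrm{ad}^0V_p(E)$. For non-CM $E$ the group $H^1_f(\mathrm{ad}^0V_p(E))$ vanishes ([NT, Theorem B]; see also [Fl]). By [Ben1, (10)] so does $H^1_f(V)$. Thus C1–3) hold.

Let $\alpha=\sqrt{-p}$. Let $\alpha(s)$ be the $U_p$-eigenvalue, in weight $2+2s$, of the Coleman family through the $\alpha$-stabilization of the newform of $E$.

**Proposition 2.1.3.** *If $\mathrm{Tr}_{\mathbb Q_p(\alpha)/\mathbb Q_p}\,\alpha'(0)\ne0$, then exactly one admissible $D$ with $e=1$ satisfies $\mathcal L(V,D)=0$. It is defined over $\mathbb Q_p$.*

*Proof.* Fix a basis $v$ of $M_+$ over $\mathbb Q_p$. The subspaces in question are parametrized by the affine line $\{w:w(\bar v)=1\}$. On this line $w\mapsto w(\lambda_Vv)$ is an affine function defined over $\mathbb Q_p$. By (3) it is enough to show that this function is not constant.

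We recall the computation of [Hi] and [Mo]. Twist the Galois representation of the family by $\langle\chi_{\rm cyc}\rangle^s$ and reduce modulo $s^2$. This gives a deformation of $\rho=V_p(E)^*$ with constant determinant, hence a class $c\in H^1_S(\mathrm{ad}^0\rho)$. It is unramified outside $p$, because $H^0(\mathbb Q_q,\mathrm{ad}^0\rho(1))=0$ for $q\ne p$.

The refinement $\alpha$ is non-critical and the two Frobenius eigenvalues are distinct. So its triangulation extends to the deformation [KPX, §6.4]. The character $\delta$ of the rank one submodule is given by $\delta(p)=\alpha(s)$ and $\delta(x)=\langle x\rangle^s$ for $x\in\mathbb Z_p^\times$.

Let $D^*\subset\mathbf D_{\rm cris}(\mathrm{ad}^0\rho)$ be the nilpotent radical of the Borel subalgebra stabilizing the $\alpha$-eigenline. It is admissible, and $\varphi$ acts on it by $-1$. Its annihilator $D$ is therefore one of the $D_{v,w}$. In the filtration of [Ben1, 2.1.4–2.1.6] attached to $D^*$, the step $F_1$ is the Borel subalgebra and $\mathrm{gr}_1$ is the trivial $(\varphi,\Gamma)$-module.

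Hence $c\in H^1(D^*,V^*(1))$, and its image in $H^1(\mathrm{gr}_1)=\mathrm{Hom}(\mathbb Q_p^\times,L)$ is
$$\frac{d}{ds}\log\delta\,\Big|_{s=0}=\frac{\alpha'(0)}{\alpha}\,\mathrm{ord}_p+\log_p.$$
This gives $\mathcal L(V,D)=\pm\alpha'(0)/\alpha$. If the affine function were constant, this number would lie in $\mathbb Q_p$, and $\alpha'(0)$ would have trace zero. ∎

### 2.2. The curve $X_0(14)$

**2.2.1.** Let $p=5$. Let $\mathfrak B$ be the quaternion algebra over $\mathbb Q$ with $i^2=-3$, $j^2=-14$, $ij=-ji$. Put
$$\omega=\frac{-1+i}2,\qquad g=i^{-1}(1+j),\qquad g'=g-i=i^{-1}(4+j).$$
The elements $g$ and $g'$ have norms $5$ and $10$.

Since $g^2=-5$ and $g\omega=1+\bar\omega g$, the lattice $R=\mathbb Z[\omega]+\mathbb Z[\omega]g$ is an order. It contains $\mathbb Z[\omega,j]$ with index $3$, so its reduced discriminant is $14$. As $-3$ is a square in $\mathbb Q_7$, the algebra $\mathfrak B$ has discriminant $2$, and $R$ is an Eichler order of level $7$.

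Every element of $R$ has the form $i^{-1}(a+bj)$ with $a,b\in\mathbb Z[\omega]$, and its norm is $(a\bar a+14b\bar b)/3$. So $R^\times=\langle-\omega\rangle$, and $R$ has no element of norm $2$. The element $j$ normalizes $R$, since $jgj^{-1}=-g$. A primitive element of the normalizer has norm dividing $14$, and multiplication by $j$ exchanges the norms $2$ and $7$ up to squares. The normalizer of $R$ is therefore $\mathbb Q^\times\langle\omega,j\rangle$.

Let $\Sigma\subset\mathfrak B^\times$ be the group of elements normalizing $R\otimes\mathbb Z_q$ for all $q\ne5$. It contains $\omega,j,g,g'$. The character
$$\varepsilon(\gamma)=(-1)^{v_2(\mathrm{Nrd}\,\gamma)+v_7(\mathrm{Nrd}\,\gamma)}$$
is $1$ on $\omega,j,g$ and $-1$ on $g'$.

Let $r\in\mathbb Z_5$ be the square root of $-14$ with $r\equiv6\pmod{25}$. Identify $R\otimes\mathbb Z_5$ with $M_2(\mathbb Z_5)$ by
$$i=\begin{pmatrix}0&-3\\1&0\end{pmatrix},\qquad j=\begin{pmatrix}r&0\\0&-r\end{pmatrix}.$$
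The group $\langle\omega,j\rangle$ has two orbits of length $3$ on $\mathbb P^1(\mathbb F_5)$. They are represented by the coordinate lines, which are fixed by $j$ and are the images of $g'$ and $g$ modulo $5$. Thus every neighbour of the standard vertex of the Bruhat–Tits tree lies in its $\Sigma$-orbit, and $\Sigma$ is transitive on vertices.

Let $I$ be the upper triangular Iwahori subgroup. We conclude that $\Sigma\backslash\mathrm{GL}_2(\mathbb Q_5)/\mathbb Q_5^\times I$ is represented by $x_1=1$ and $x_2=i$. Modulo scalars, both stabilizers are generated by $j$.

**2.2.2.** We use overconvergent quaternionic forms [Bu], twisted so that the centre acts trivially. Normalize the logarithm by $\log5=0$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a/d,\,b/d\in\mathbb Z_5$ and $c/d\in5\mathbb Z_5$, and for $\phi\in L\langle z\rangle$, put
$$(\phi|\gamma)(z)=\exp\left(s\log\frac{(cz+d)^2}{\det\gamma}\right)\phi\left(\frac{az+b}{cz+d}\right).$$

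Consider the forms of weight $2+2s$ on which the Atkin–Lehner involutions at $2$ and $7$ act by $-1$. By strong approximation, they are the functions $F:\mathrm{GL}_2(\mathbb Q_5)\to L\langle z\rangle$ with
$$F(\gamma xk)=\varepsilon(\gamma)F(x)|k\qquad(\gamma\in\Sigma,\ k\in\mathbb Q_5^\times I).$$
Since $j$ acts by $z\mapsto-z$, the values $F_m=F(x_m)$ identify this space with $L\langle z^2\rangle^2$. The Hecke operator at $5$ is
$$(U_sF)(x)=\sum_{v=0}^4F(x\pi_v^{-1})|\pi_v,\qquad\pi_v=\begin{pmatrix}5&0\\5v&1\end{pmatrix}.$$

Put $h_1=i(4+j)$ and $h_2=i(1-j)$. Then $x_mh_mx_m^{-1}$ is a scalar multiple of $g'$ for $m=1$ and of $g$ for $m=2$, so its sign is $(-1)^m$. We have
$$h_m=\begin{pmatrix}0&-3u_m\\5t_m&0\end{pmatrix},\qquad(5t_1,u_1)=(4+r,4-r),\quad(5t_2,u_2)=(1-r,1+r),$$
where $t_m$ and $u_m$ are units.

The matrix $h_m\pi_v^{-1}$ lies in $\mathrm{GL}_2(\mathbb Z_5)$. Its first column $(3u_mv,t_m)$ runs through the five lines other than $(1,0)$. So these five matrices represent the cosets $\omega I,\ \omega^2I,\ iI,\ \omega iI,\ \omega^2iI$, and
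$$(U_sF)_m=(-1)^m\left(\sum_{a=1}^2F_m|\omega^ah_m+\sum_{a=0}^2F_{3-m}|i\omega^ah_m\right).\tag{4}$$
Up to scalars, exactly one of the five matrices in (4) lies in each $I\pi_v$. That matrix satisfies
$$a/d\in5\mathbb Z_5,\qquad c/d\equiv5v\pmod{25}.\tag{5}$$

**2.2.3.** Decompose $L\langle z^2\rangle^2$ into the constants and the functions vanishing at $0$. Let $B(s)$ be the block of $U_s$ from constants to constants. By (4) and (5),
$$U_0=\begin{pmatrix}B(0)&B_1\\0&B_2\end{pmatrix},\qquad B(0)=\begin{pmatrix}-2&-3\\3&2\end{pmatrix},\qquad\|B_1\|\leqslant1,\quad\|B_2\|\leqslant|25|.$$
The last bound holds because $U_0$ sends an integral series to an even integral series in $5z$.

The characteristic polynomial of $B(0)$ is $X^2+5$. So $\alpha=\sqrt{-5}$ is a simple eigenvalue of $U_0$, with the constant eigenvector $F=(3,-2-\alpha)$. This classical form is neither Eisenstein nor new at $5$. By Jacquet–Langlands it corresponds to a stabilization of the unique newform of weight $2$ and level $14$. In particular $a_5(X_0(14))=0$.

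A simple eigenvalue and its eigenvector deform analytically with $s$. The eigenvector is a Hecke eigenform, and it is classical when $s$ is a positive multiple of $4$ close to $0$ [Bu]. The eigenvalue is therefore the function $\alpha(s)$ of 2.1.2.

**Proposition 2.2.4.** *One has $\mathrm{Tr}\,\alpha'(0)\equiv5\pmod{25}$.*

*Proof.* A left eigenvector of $U_0$ for $\alpha$ is $\mu=(\mu_0,\mu_1)$, where
$$\mu_0=(3,2+\alpha),\qquad\mu_1=\mu_0B_1(\alpha-B_2)^{-1}.$$
We have $\|\mu_1\|\leqslant|\alpha|^{-1}$, and $\mu(F)=10-4\alpha$ has absolute value $|\alpha|$. Differentiating the eigenvalue equation gives $\alpha'(0)=\mu(U_0'F)/\mu(F)$.

Write $U'_0F=B'(0)F+G$, where $G$ vanishes at $z=0$. By (4),
$$G_m=2(-1)^m\sum_\gamma F_{m(\gamma)}\log\bigl(1+(c/d)z\bigr),$$
where $\gamma$ runs over the five matrices and $m(\gamma)\in\{1,2\}$. This function is even.

Since $F_1\equiv F_2\equiv3\pmod\alpha$, (5) shows that its coefficient of $z^2$ is congruent to
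$$\pm75\sum_{v=0}^4v^2\equiv0\pmod{25\alpha}.$$
The higher coefficients are divisible by $5^4$. Thus $|\mu_1(G)|\leqslant|25|$, and
$$\alpha'(0)\equiv\frac{\mu_0B'(0)F}{\mu_0F}\pmod{5\alpha}.$$
Adding the conjugate congruence gives $\mathrm{Tr}\,\alpha'(0)\equiv\mathrm{tr}\,B'(0)$ modulo $5\alpha$. Both sides lie in $\mathbb Q_5$, so the congruence holds modulo $25$.

For $\omega^{\pm1}h_m$ one has $d^2/\det=3u_m/(20t_m)$. Hence, by (4) and $r^2=-14$,
$$\mathrm{tr}\,B'(0)=2\log\frac{(1+r)(4+r)}{(1-r)(4-r)}=2\log\frac{2-r}{2+r}\equiv2\log\Bigl(-\frac12\Bigr)\pmod{25}.$$
Finally $4\log2=\log16\equiv15$, so $\log2\equiv10$ and $\mathrm{tr}\,B'(0)\equiv5\pmod{25}$. ∎

**2.2.5. Proof of Theorem B.** The curve $X_0(14)$ is semistable, so it has no complex multiplication. Apply 2.1.2, Propositions 2.1.3 and 2.2.4, and Theorem A. ∎

## §3. Zeros of higher order

### 3.1. Generic twists

**3.1.1.** Let $V$ be absolutely irreducible with $H^0(\mathbb Q_p,V)=0$, and put $\nu=d_-+\dim H^2(\mathbb Q_p,V)$. For each twist of $V$, we take $S$ to consist of $p$ and the ramified primes. Consider the condition

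**R)** $S\ne\{p\}$, and $V^{I_q}=0$ for all $q\in S\setminus\{p\}$.

It implies C2) and kills all local cohomology at these $q$. Let $K$ and $K'$ be the kernels of localization at $p$ on $H^1_S(V)$ and $H^1_S(V^*(1))$. Under R), Poitou–Tate duality and the Euler characteristic formula give
$$\begin{aligned}\dim H^1_S(V)&=\nu+\dim K',&\dim H^2_S(V)&=\dim H^2(\mathbb Q_p,V)+\dim K',\\ \dim H^1_S(V^*(1))&=d_++\dim K,&\dim H^2_S(V^*(1))&=\dim K.\end{aligned}\tag{6}$$
We call $\chi\in\mathfrak X$ *unobstructed* if $V(\chi)$ satisfies R) and has $K=K'=0$.

Put $A_k=A/s^k$. We always assume that $k=1$ or $H^2(\mathbb Q_p,V)=0$. Then $P_k=H^1(\mathbb Q_p,V_A/s^k)$ is free of rank $\nu+d_+$ over $A_k$. Its free direct summands of rank $\nu$ form an irreducible variety $\mathbb G_k$ over $\overline{\mathbb Q}_p$, a jet space of a Grassmannian. If $\chi$ is unobstructed, (6) shows that $H^1_S(V(\chi)_A/s^k)$ is such a summand. We denote it by $H_k(\chi)$.

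A property holds for **generic** $\chi$ if, for some $k$ and some dense open $\mathcal U\subset\mathbb G_k$, it holds for all unobstructed $\chi$ with $H_k(\chi)\in\mathcal U$.

**Proposition 3.1.2.** *For every dense open $\mathcal U\subset\mathbb G_k$, there are infinitely many unobstructed $\chi$ with $H_k(\chi)\in\mathcal U$.*

### 3.2. Proof of Proposition 3.1.2

**3.2.1.** We may replace $V$ by a twist. For each ramified $q\ne p$, choose an even character $\theta_q$ of $q$-power conductor with $V(\theta_q)^{I_q}=0$.

By Zsigmondy's theorem there is a new prime $q_1$ such that the order of $p$ in $\mathbb F_{q_1}^\times/\pm1$ is divisible by that of $\prod\theta_q(p)$. So an even character modulo $q_1$ corrects the value at $p$ to $1$.

Finally take an odd prime $q_0\ne p$, a new prime $q_2$ split in $\mathbb Q(\mu_{q_0},p^{1/q_0})$, and a character of order $q_0$ modulo $q_2$.

After twisting by the product of all these characters, $V$ satisfies R). Moreover, a pro-$q_0$ element $\tau_0$ of the inertia group at $q_2$ acts on $V$ by a primitive $q_0$-th root of unity $\zeta_0$. Both properties survive twists of prime conductor outside $S$.

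**3.2.2.** Suppose that $k=1$ or that the trivial character is unobstructed. Let $\gamma_1$ generate $\Gamma_1$, and put $\mathcal O=\Lambda/(\gamma_1-1)^k$, so that $\mathcal O[1/p]=A_k$. Let $\mathbf T$ be the cyclotomic deformation of $T$ over $\mathcal O$, and $\mathbf T'=\mathrm{Hom}_{\mathcal O}(\mathbf T,\mathcal O(1))$. Fix a basis of $\mathbb Z_p(1)$.

By (6), after inverting $p$ the groups $H^1_S(\mathbf T)$ and $H^1_S(\mathbf T')$ are free over $A_k$, with reductions $H^1_S(V)$ and $H^1_S(V^*(1))$. Choose integral cocycles $x_i$ and $y_j$ representing bases.

Multiplying by a power of $p$, we make the classes $y_j$ locally trivial at $S\setminus\{p\}$. Since $\zeta_0-1$ is a unit, we can also arrange $x_i(\tau_0)=0$ and $y_j(\tau_0)=0$.

By reciprocity, all local invariants of $x_i\cup y_j$ vanish. As $\mathbb Z[1/S]$ has trivial class group, there are continuous cochains $z_{ij}:G_S\to\mathcal O(1)$ with
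$$dz_{ij}=x_i\cup y_j.$$
Let $G_0\subset G_S$ be the subgroup acting trivially on $V$ and on $\mu_{p^\infty}$.

**Lemma 3.2.3.** *The matrices $\beta=(z_{ij}(c))$, for $c\in[G_0,G_0]$, are Zariski dense in the $L$-vector space of all matrices over $A_k$.*

*Proof.* The $x_i$ and $y_j$ vanish on $[G_0,G_0]$, so these matrices form an additive group. It suffices to show that they span. For $\sigma,\sigma'\in G_0$,
$$z_{ij}([\sigma,\sigma'])=\langle x_i(\sigma'),y_j(\sigma)\rangle-\langle x_i(\sigma),y_j(\sigma')\rangle.$$
By bilinearity, it is enough to show that the vectors $((x_i(\sigma)),(y_j(\sigma)))$ span $\bigoplus_i\mathbf T[1/p]\oplus\bigoplus_j\mathbf T'[1/p]$ over $L$.

Their span is $G_S$-stable. If it is proper, it is killed by a non-zero equivariant map to $V$ or to $V^*(1)$. These two representations are not isomorphic, because $\zeta_0\ne\zeta_0^{-1}$.

An equivariant map $\mathbf T[1/p]\to V$ is the same as an equivariant map $A_k\to\mathrm{End}(V)$. The target is semisimple, so this map factors through $A_k/s$ and is a scalar. The same holds for $V^*(1)$.

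Hence a non-trivial combination of the reductions of the $x_i$, or of the $y_j$, vanishes on $G_0$. But $\tau_0$ is central in $G_S/G_0$ and acts by $\zeta_0^{\pm1}\ne1$. So $H^1(G_S/G_0,V)=H^1(G_S/G_0,V^*(1))=0$, a contradiction. ∎

**3.2.4.** Fix such $c$ and $\beta$, and put $\tau=\tau_0c$. The $x_i$ and $y_j$ vanish at $\tau$. Also $z_{ij}(\tau)=\beta_{ij}$, because $z_{ij}$ is a homomorphism on the pro-$q_0$ group generated by $\tau_0$, hence zero there. The element $\tau$ fixes $\mu_{p^\infty}$ and all $p$-power roots of the primes in $S$.

By Chebotarev's theorem, choose distinct primes $\ell_n\notin S$ whose Frobenius elements are so close to $\tau$ that:

- $\ell_n\equiv1\pmod{p^n}$, and every prime in $S$ is a $p^n$-th power modulo $\ell_n$;
- Frobenius acts on $\mathbf T/p^n$ by $\zeta_0$;
- on the decomposition group, modulo $p^n$, the $x_i$ and $y_j$ vanish and $z_{ij}$ is the unramified homomorphism sending Frobenius to $\beta_{ij}$.

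Let $\kappa_n:G_{S\cup\{\ell_n\}}\to\mathbb Z/p^n$ be a surjective character of conductor $\ell_n$. It is locally trivial at $S$. By local class field theory we can scale it so that $\mathrm{inv}_{\ell_n}(\kappa_n\cup z_{ij})=\beta_{ij}$. Let the Galois group act on
$$\mathcal O_n=\mathcal O[[Y]]/((1+Y)^{p^n}-1)$$
through $(1+Y)^{\kappa_n}$.

**Lemma 3.2.5.** *Let $m\leqslant n$ and $x=\sum a_ix_i$ with $a_i\in\mathcal O$. Suppose that a class in $H^1(G_{S\cup\{\ell_n\}},\mathbf T\otimes\mathcal O_n/(p^m,Y^2))$ lifts $x$ and has localization $x+Y\xi$ at $p$. Then*
$$\langle\xi,y_j\rangle_p\equiv\sum_ia_i\beta_{ij}\pmod{p^m}.$$

*Proof.* Represent the class by $x+Yx'$, so that $dx'=-\kappa_n\cup x$. Then
$$x'\cup y_j-\kappa_n\cup\sum_ia_iz_{ij}$$
is a $2$-cocycle. Its invariant is $\langle\xi,y_j\rangle_p$ at $p$, zero at the other primes of $S$, and $-\sum a_i\beta_{ij}$ at $\ell_n$. These invariants sum to zero. ∎

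**3.2.6.** The Galois cohomology complexes below are perfect and commute with base change [N]. Since $\tau_0$ has no fixed vector on the residual representation, $\mathbf R\Gamma(G_S,\mathbf T)$ has a minimal free model $[d:C^1\to C^2]$.

Adding $\ell_n$ to $S$ does not change this complex, because $\mathrm{Frob}_{\ell_n}-1$ is invertible on $\mathbf T(-1)$. So $\mathbf R\Gamma(G_{S\cup\{\ell_n\}},\mathbf T\otimes\mathcal O_n)$ has a model
$$d_n:C^1\otimes\mathcal O_n\to C^2\otimes\mathcal O_n,\qquad d_n\equiv d\pmod Y.$$
Localization at $p$ is represented by a chain map to $C_p\otimes\mathcal O_n$, where $C_p$ is a fixed finite free model of $\mathbf R\Gamma(\mathbb Q_p,\mathbf T)$.

Lift all matrices to the compact ring $\mathcal O[[Y]]$ and pass to a convergent subsequence. We use the index $\infty$ for limits.

As $A_k$ is self-injective, the class map on cocycles extends to an $A_k$-linear map $C_p^1[1/p]\to P_k$. Let $\iota_n$, for $n\leqslant\infty$, be its composite with localization. Applying Lemma 3.2.5 for every $m$ gives:

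$(*)$ *If $d_\infty\tilde x\equiv0\pmod{Y^2}$ and $\tilde x(0)$ has class $x=\sum a_ix_i$, then $\iota_\infty\tilde x\equiv x+Y\xi\pmod{Y^2}$, where $\langle\xi,y_j\rangle_p=\sum a_i\beta_{ij}$.*

We will use the following specialization principle. A non-zero element of $O_L[[Y]][1/p]$ has finitely many zeros in the open unit disc. So if a polynomial in the coordinates of $(d_\infty,\iota_\infty)$ is non-zero, it is non-zero at $Y=\zeta-1$ for some $p$-power root of unity $\zeta\ne1$. By continuity, the same polynomial in $(d_n,\iota_n)$ is non-zero at $\zeta-1$ for all large $n$. At that point, $(d_n,\iota_n)$ computes the cohomology of the twist by $\zeta^{\kappa_n}\in\mathfrak X$ together with its localization.

**3.2.7. An unobstructed twist exists.** Take $k=1$ and view $\beta$ as a pairing on $H^1_S(V)\times H^1_S(V^*(1))$. By (6) and Lemma 3.2.3, we can choose it so that $K\to H^1_S(V^*(1))^*$ is injective and $H^1_S(V)\to K'^*$ is surjective.

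Work over $L[[Y]]$. By $(*)$, the reduction of $\ker d_\infty$ is orthogonal to $K'$. Hence $\ker d_\infty$ has rank at most $\nu$.

If $\iota_\infty$ were not injective on this kernel, a primitive element killed by both maps would reduce to a non-zero $x\in K$ with $\beta(x,\cdot)=0$. This is impossible.

Both conclusions express the non-vanishing of a minor. By specialization, some twist has $\dim H^1_S\leqslant\nu$ and injective localization. It is unobstructed by (6). We replace $V$ by this twist.

**3.2.8. End of the proof.** Now take the given $k$, and choose a complement $H^c$ of $H_k(1)$ in $P_k$. The local pairing identifies $H^c$ with the dual of the span of the $y_j$. The chart $\mathrm{Hom}_{A_k}(H_k(1),H^c)$ of $\mathbb G_k$ thus becomes the matrix space of Lemma 3.2.3.

Let $\Phi\ne0$ be a polynomial on this chart which vanishes outside $\mathcal U$. Choose $\beta$ so that the lowest homogeneous part of $\Phi$ is non-zero at $\beta$.

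The matrix $d$ has a minor of size $b=\mathrm{rk}\,C^1-\nu$ which is invertible in $A_k$. If $k>1$, then $b=\mathrm{rk}\,C^2$. If $k=1$, then (6) shows that all larger minors of $d_n$ vanish at every character of $\mathcal O_n$. They therefore vanish in $\mathcal O_n$, and also in the limit.

In both cases, wherever the chosen minor is invertible, Cramer's rule gives a basis of $\ker d_n$. Where a further determinant is invertible, its image under $\iota_n$ is the graph of a matrix $Z_n(Y)$. The coordinates of $Z_n$ are rational functions of those of $(d_n,\iota_n)$. These functions do not depend on $n$, and their denominators do not vanish at $Y=0$.

By $(*)$ we have $Z_\infty(Y)\equiv\beta Y\pmod{Y^2}$, so $\Phi(Z_\infty(Y))\ne0$. Specialization now gives unobstructed characters $\chi=\zeta^{\kappa_n}$ with $H_k(\chi)\in\mathcal U$ for all large $n$ in the subsequence. Their conductors are distinct. ∎

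### 3.3. Proofs of Theorems C and D

**3.3.1. Proof of Theorem D.** The complements of $H^1_f(\mathbb Q_p,V)$ form an open affine space in $\mathbb G_1$. If $H_1(\chi)$ lies in it, then $H^1_f(V(\chi))=0$, and C1) follows from [Ben1, (10)].

The construction of 1.1.1 is a surjective affine map from this space to
$$\mathbb A=\mathrm{Hom}(M^{\varphi=1/p},t_V).$$
So, for generic $\chi$, the map $\lambda_{V(\chi)}$ lies in any prescribed dense open subset of $\mathbb A$.

For $(\mathfrak a,\mathfrak b)\in\mathcal P$, let $Z_{\mathfrak a,\mathfrak b}$ be the set of $\lambda\in\mathbb A$ which induce a singular map $\mathfrak a\to M/\mathfrak b$. By Proposition 1.1.2, some $\mathcal L(V(\chi),D)$ vanishes exactly when $\lambda_{V(\chi)}$ lies in the union $Z$ of these irreducible hypersurfaces.

If $\mathcal P$ is finite, then $Z$ is a proper closed subset, and a generic $\lambda_{V(\chi)}$ avoids it.

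Suppose that $\mathcal P$ is infinite. The translations preserving $Z_{\mathfrak a,\mathfrak b}$ are the $\lambda$ which induce the zero map $\mathfrak a\to M/\mathfrak b$. They determine $(\mathfrak a,\mathfrak b)$. So the hypersurfaces are distinct, and $Z$ is dense. It is also constructible, being the projection of an incidence variety over the variety of admissible subspaces. Hence $Z$ contains a dense open subset. ∎

**3.3.2. Proof of Theorem C.** Let $V=\mathcal V_n$. Conditions C1–3) hold for generic $\chi$ by Lemma 2.1.1 and 3.3.1. The module $H^1(\mathbb Q_p,V_A)$ is free of rank $2n+1$.

Apply E1) to $M_-$, and E2) to an admissible subspace containing $M_+$. By Nakayama's lemma,
$$H^1(\mathbb Q_p,V_A)=s^{-1}\mathrm{Exp}(M_+\otimes A)\oplus\mathrm{Exp}(M_-\otimes A),$$
and the second summand reduces to $H^1_f(\mathbb Q_p,V)$.

For generic $\chi$ there is therefore a unique series $\mathbf B(s)=\sum\mathbf B_is^i$, with $\mathbf B_i\in\mathrm{Hom}(M_+,M_-)$, such that
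$$H^1_S(V(\chi)_A)=\{s^{-1}\mathrm{Exp}(a)-\mathrm{Exp}(\mathbf B(s)a)\ :\ a\in M_+\otimes A\}.$$
The coefficients $(\mathbf B_0,\dots,\mathbf B_{2n-1})$ are the coordinates of $H_{2n}(\chi)$ in an affine chart of $\mathbb G_{2n}$. For generic $\chi$ they satisfy any prescribed non-empty open condition.

The map $\partial$ kills global classes. So $\mathbf R$ identifies $M_-\otimes A$ with $Q$, and under this identification $\mathbf R=s\mathbf B(s)$ on $M_+$. Thus $\mathcal L(V(\chi),D_{v,w};s)$ is a unit of $A$ times $w(\mathbf B(s)v)$. Theorem A gives
$$\mathrm{ord}_{s=0}f=1+\min\{i: w(\mathbf B_iv)\ne0\}.$$

The equations $w(\mathbf B_iv)=0$ define $2n$ general hyperplane sections of the Segre variety $\mathbb P^{n-1}\times\mathbb P^n$. This variety has dimension $2n-1$ and degree $\binom{2n-1}n$.

For $0\leqslant m\leqslant2n-1$, the first $m$ sections meet in a non-empty variety of dimension $2n-1-m$. By Bertini's theorem, the next section and the non-admissible divisor $w(\bar v)=0$ both cut it in smaller dimension. So the order $m+1$ occurs for an admissible subspace.

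The first $2n-1$ sections meet in $\binom{2n-1}n$ distinct points, all admissible, and the last section avoids these points. Hence no order exceeds $2n$, and the order $2n$ occurs exactly $\binom{2n-1}n$ times. ∎
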